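\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[]{On the Irreducibility and Galois Groups of Truncated Binomial Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial $P_{n,k}=\sum_{j=0}^{k}\binom{n}{j}x^j$ is conjectured to be irreducible whenever $n\geq k+2$. We prove the conjecture for almost all degrees $k$, unconditionally and for all $n$ at once. For almost all $k$ we also show that the Galois group is $A_k$ or $S_k$ for every $n\geq k^3$.
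\end{abstract}

\maketitle

\section{Introduction}
Truncations of a classical power series tend to be irreducible over $\QQ$ and to have a large Galois group. The model case is Schur's theorem on the exponential series, which Coleman \cite{Col} reproved with Newton polygons. If the series depends on a parameter, then there are two regimes. When the degree is large compared with the parameter, one uses the distribution of primes. When the degree is fixed, one uses finiteness theorems for Diophantine equations. The difficulty is to make the two regimes meet.

We study this problem for the binomial series. Put
\[
P_{n,k}(x)=\sum_{j=0}^{k}\binom nj x^j
\]
and let $G_{n,k}\leq S_k$ be its Galois group over $\QQ$. These polynomials came up in Scherbak's work on Schubert calculus. Filaseta, Kumchev and Pasechnik \cite{FKP} proposed the following.

\begin{conjecture}\label{conj}
If $k\geq 1$ and $n\geq k+2$, then $P_{n,k}$ is irreducible over $\QQ$.
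\end{conjecture}

The conjecture has an older form. With $t=n-k$ we have
\begin{equation}\label{eq-Q}
P_{n,k}(x)=(1+x)^kQ\Big(\frac{x}{1+x}\Big),\qquad Q(y)=\sum_{j=0}^k\binom{t-1+j}{j}y^j,
\end{equation}
and $(t-1)!\,Q$ is the $(t-1)$-st derivative of $1+y+\cdots+y^{n-1}$. The irreducibility of the first derivative was conjectured by Filaseta in 1986, and that of all the derivatives by Lam; see \cite{BFLT}.

Borisov, Filaseta, Lam and Trifonov \cite[Theorem 2]{BFLT} proved that for each fixed $t\geq2$ the polynomial $P_{k+t,k}$ is irreducible for a set of $k$ of density one. By \cite{FKP}, the conjecture fails for $O(X^{23/18+\epsilon})$ pairs with $n\leq X$, and it holds for $n\geq n_0(k)$, where $n_0(k)$ comes from Thue equations. Dubickas and \v{S}iurys \cite{DS} settled the degrees $k\leq 6$. For each fixed $k\geq2$ and large $n$ one has $G_{n,k}=S_k$, by Filaseta and Moy \cite{FM} and, for $k=6$, Klahn and Technau \cite{KT}.

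In the other regime, Khanduja, Khassa and Laishram \cite{KKL} proved irreducibility for $2k\leq n<(k+1)^3$. Laishram and Yadav \cite{LY} reached $n<(k+1)^{r+1}$ for $r\geq10$ and $k\geq\max(10^6,2r^3)$, and made $n_0(k)$ explicit under an explicit $abc$ conjecture. For large $k$ these results leave a long range of $n$ untreated. To our knowledge the conjecture was not known for infinitely many degrees. We prove it for almost all of them.

\begin{thm}\label{thm-irr}
Let $k$ be uniformly distributed on $\{1,\ldots,X\}$. Then
\[
\lim_{X\to\infty}\PP\big(\forall\, n\geq k+2:\ P_{n,k}\textnormal{ is irreducible}\big)=1.
\]
\end{thm}

The method also bounds the Galois group from below, uniformly in $n$.

\begin{thm}\label{thm-gal}
Let $k$ be uniformly distributed on $\{1,\ldots,X\}$. Then
\[
\lim_{X\to\infty}\PP\big(\forall\, n\geq k^3:\ G_{n,k}\geq A_k\big)=1.
\]
\end{thm}

We do not prove Conjecture~\ref{conj} in full. For instance, prime degrees escape our argument, as explained in Section~\ref{sec-remaining}. Without exceptional degrees we obtain the following.

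\begin{thm}\label{thm-all}
There is an absolute constant $k_0$ such that for all $k\geq k_0$ and $n\geq 2k$ the polynomial $P_{n,k}$ has an irreducible factor of degree at least $k-k^{3/5}$.
\end{thm}

As in \cite{FKP,KKL}, the Newton polygons at the primes $p>k$ show that a factorization forces some of the numbers $n-i$ to be perfect powers up to primes $p\leq k$. These small primes can contribute too much for linear forms in logarithms to apply. We control their exponents through the Newton polygons at the small primes themselves (Lemmas~\ref{lem-far} and \ref{lem-wild}), and we average over many indices $i$. The distribution of the small primes among the $n-i$ is handled by an argument of Erd\H{o}s \cite{Er}. The use of the pigeonhole principle to produce logarithms of numbers close to $1$ comes from Shorey's work on perfect powers among consecutive integers \cite{Sh}.

\section{Proof of Theorems~\ref{thm-irr}, \ref{thm-gal} and \ref{thm-all}}\label{sec-main}
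We reduce the theorems to six propositions. The last one is proved in Section~\ref{sec-primes}, and the others in Section~\ref{sec-proofs}.

Fix $0<\eta\leq 3/5$ and $c>0$. From now on $k$ is sufficiently large in terms of $\eta$ and $c$, and no implied constant depends on $n$. A \emph{factor} is a divisor in $\QQ[x]$, not necessarily irreducible. Put
\[
N=\exp\big(k^{1-\eta/2}\big).
\]

\begin{defn}
An interval $J$ of integers is \emph{$c$-rich} if, for every $m\geq2$, at least $c|J|$ elements of $J$ are not divisible by $m$ and have a prime factor greater than $k^{1-\eta/6}$.
\end{defn}

The first two propositions treat $n\leq N$.

\begin{prop}\label{prop-near}
Let $2\leq h\leq n-k\leq k^{2/5}$. If $[k+1,k+h]$ is $c$-rich, then $P_{n,k}$ is irreducible.
\end{prop}

\begin{prop}\label{prop-moderate}
If $k^3\leq n\leq N$, then $P_{n,k}$ is irreducible and $G_{n,k}$ is primitive.
\end{prop}

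The next three hold for arbitrarily large $n$.

\begin{prop}\label{prop-large}
Let $n\geq N$ and let $I$ be an integer with $k^\eta/3\leq I\leq k^\eta$. If $[k-I,k]$ is $c$-rich, then $P_{n,k}$ has no factor of degree $d$ with $I<d\leq k/2$.
\end{prop}

\begin{prop}\label{prop-small}
Let $n\geq N$ and let $q$ be a prime factor of $k$ with $k^\eta<q\leq k^{1/4}$. Then $P_{n,k}$ has no factor of degree $d$ with $1\leq d<q$.
\end{prop}

\begin{prop}\label{prop-cycle}
If $n\geq N$, then $G_{n,k}$ contains an $\ell$-cycle for a prime $\ell$ with $k/2<\ell\leq k-3$.
\end{prop}

Finally, rich intervals are common.

\begin{prop}\label{prop-rich}
There is $c=c(\eta)>0$ with the following properties.
\begin{enumerate}
\item Let $k$ be uniform on the integers of $(X,2X]$, and let $h\leq X^{3/5}$. Each of $[k-h,k]$ and $[k+1,k+h]$ is $c$-rich with probability at least $1-\epsilon(h)-o_{X\to\infty}(1)$, where $\epsilon(h)\to0$ as $h\to\infty$.
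\item If $\eta=3/5$, then $[k-\lfloor k^{3/5}\rfloor,k]$ is $c$-rich for all large $k$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-irr}]
We may take $k$ uniform on $(X,2X]$. Fix a small $\eta$ and a large $h$, and put $I=\lfloor X^\eta\rfloor$. Consider the events:
\begin{itemize}
\item[(a)] $k$ has a prime factor $q$ with $(2X)^\eta<q\leq X^{1/4}$;
\item[(b)] $[k-I,k]$ and $[k+1,k+h]$ are $c$-rich;
\item[(c)] $(k,k+k^{2/5}]$ contains three primes;
\item[(d)] $P_{k+t,k}$ is irreducible for all $2\leq t<h$.
\end{itemize}
By an upper bound sieve, (a) fails with probability $O(\eta)$, with an absolute constant. By Proposition~\ref{prop-rich}, (b) fails with probability at most $\epsilon(h)+o(1)$. Selberg \cite{Se} proved the prime number theorem in almost all intervals $(k,k+k^\theta]$ with $\theta>19/77$, so (c) fails with probability $o(1)$. So does (d), by the result of \cite{BFLT} quoted in the introduction. We let $X\to\infty$, then $h\to\infty$, then $\eta\to0$. It remains to show that (a)--(d) imply irreducibility for every $n\geq k+2$.

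For $n\leq k+k^{2/5}$ use (d) and Proposition~\ref{prop-near}. Suppose $k+k^{2/5}<n<2k$, and let $p$ be a prime as in (c). Then $p=n-i$ with $0<i<k$. By Lemma~\ref{lem-bigp} below, the degree $d$ of a proper nonconstant factor is $i$ or $k-i$. This cannot hold for three different values of $i$. The range $2k\leq n\leq k^3$ is covered by \cite[Theorem 1.1]{KKL}, and $k^3\leq n\leq N$ by Proposition~\ref{prop-moderate}. For $n\geq N$, Propositions~\ref{prop-large} and \ref{prop-small} exclude every degree $1\leq d\leq k/2$, because $q>I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gal}]
Take $\eta=3/5$. By Theorem~\ref{thm-irr} we may assume that $G_{n,k}$ is transitive for all $n\geq k^3$. It is then primitive: for $n\leq N$ by Proposition~\ref{prop-moderate}, and for $n\geq N$ because it contains a cycle of prime length greater than $k/2$, by Proposition~\ref{prop-cycle}. Cameron, Neumann and Teague \cite{CNT} proved, using the classification of finite simple groups, that for almost all $k$ the only primitive groups of degree $k$ are $A_k$ and $S_k$. (For $n\geq N$, Jordan's theorem suffices.)
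\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Take $\eta=3/5$. By \cite{KKL} and Propositions~\ref{prop-moderate}, \ref{prop-large} and \ref{prop-rich}(2), no factor has degree in $(k^{3/5},k/2]$. If all irreducible factors had degree at most $k^{3/5}$, a product of some of them would have degree in this interval. Hence one of them has degree greater than $k/2$, and its cofactor has degree at most $k^{3/5}$.
\end{proof}

\numberwithin{thm}{section}

\section{Newton Polygons}

\subsection{Setting}
For an integer $n\notin[0,k]$ put
\[
F_n(z)=\sum_{j=0}^k(-1)^j\binom kj\frac{z^j}{n-j}.
\]
For $n>k$, the polynomial $P_{n,k}(z-1)$ is a nonzero rational multiple of $F_n(z)$; see \cite[Section 2]{FKP}. We therefore work with $F_n$. Directly from the definition,
\begin{equation}\label{eq-ode}
zF_n'(z)-nF_n(z)=-(1-z)^k,\qquad z^kF_n(1/z)=\pm F_{k-n}(z).
\end{equation}
For $n>k$ we have $F_n(1)\neq0$, since $P_{n,k}(0)=1$, so the first identity shows that the roots are simple. The second gives a \emph{symmetry} $(n,j,z)\mapsto(k-n,k-j,1/z)$.

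Let $v=v_p$ be the valuation of $\overline{\QQ}_p$ with $v(p)=1$. The Newton polygon $\NP_p$ of $F_n$ is the lower convex hull of the points $(j,y_j)$, where
\[
y_j=v\Big(\binom kj\Big)-v(n-j),\qquad 0\leq j\leq k.
\]
An edge has a horizontal \emph{length} $L$ and a vertical \emph{height} $H\geq0$. It accounts for $L$ roots, whose valuation is minus its slope. If a factor $g$ has $b$ of these roots, then their product lies in $\QQ_p$, so
\begin{equation}\label{eq-dumas}
L\mid bH.
\end{equation}
This is Dumas' theorem \cite{Du}. We also use that the valuation of a root of $g$ has denominator at most $\deg g$.

\begin{defn}
For each prime $p\leq k$ choose an index $i_p\in[0,k]$ at which $v_p(n-i)$ is maximal. We say that $i_p$ \emph{owns} $p$. We write $k_p=k\bmod p\in[0,p)$.
\end{defn}

Since $j-i_p=(n-i_p)-(n-j)$, we have $v_p(n-j)\leq v_p(j-i_p)$ for $j\neq i_p$. As $i_p!\,(k-i_p)!$ divides $k!$, this gives Erd\H{o}s' inequality
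\begin{equation}\label{eq-erdos}
\sum_{p\leq k}\sum_{j\neq i_p}v_p(n-j)\log p\leq\log k!\leq k\log k.
\end{equation}

\subsection{The Shape of the Polygons}
The following lemma is implicit in \cite{FKP}.

\begin{lem}\label{lem-bigp}
Let $p>k$, $0\leq i\leq k$ and $e=v_p(n-i)>0$. Then $\NP_p$ has an edge of length $i$ (if $i>0$) and an edge of length $k-i$ (if $i<k$), each of height $e$. Their roots have valuations $e/i$ and $-e/(k-i)$.
\end{lem}

\begin{proof}
Here $y_i=-e$, and $y_j=0$ for $j\neq i$.
\end{proof}

A small prime behaves in the same way if its exponent is large.

\begin{lem}\label{lem-far}
Let $p\leq k$, $i=i_p$ and $e=v_p(n-i)$. If $k_p>2i$ and $e\geq 2k(\log_2k)/k_p$, then $\NP_p$ has an edge of length $k-i$ and height $e$.
\end{lem}

\begin{proof}
Since $i<k_p$, Lucas' theorem gives $y_i=-e$. If $j\not\equiv i\pmod p$, then $y_j\geq0$. This covers all $j<i$, and also $j=k$, where $y_k=0$. If $j>i$ and $j\equiv i\pmod p$, then $y_j\geq-\log_2k$ and $k-j\geq k_p-i>k_p/2$. At such $j$ the segment from $(i,-e)$ to $(k,0)$ has ordinate
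\[
-e\,\frac{k-j}{k-i}<-\frac{ek_p}{2k}\leq-\log_2k.
\]
So this segment is an edge.
\end{proof}

The next lemma rests on the fact that a root of a factor of degree less than $p$ cannot be wildly ramified at $p$.

\begin{lem}\label{lem-wild}
Let $\sqrt k<p\leq k$, $i=i_p$ and $e=v_p(n-i)$. Suppose that $0<i<k$, that a prime $q$ divides both $i$ and $k$, and that $F_n$ has a factor $g$ of degree $1\leq d<\min(p,q)$. If $e\not\equiv0,1\pmod q$, then
\[
p\mid(i-d)(k-i-d)(k-d).
\]
\end{lem}

\begin{proof}
We have $e\geq2$, so $v(n-j)=v(j-i)\leq1$ for $j\neq i$. Also, $v\big(\binom kj\big)$ is $1$ if $j\bmod p>k_p$, and $0$ otherwise. Since $d<q$:
\begin{itemize}
\item[$(*)$] no root of $g$ belongs to an edge of length $i$ or $k-i$ and of height $e$ or $e-1$.
\end{itemize}
If $i\bmod p>k_p$, then $y_i=1-e$, $y_0=y_k=0$, and all other $y_j$ are nonnegative. This contradicts $(*)$. Hence $r=i\bmod p$ and $s=(k-i)\bmod p$ satisfy $r+s=k_p$. Now $y_i=-e$, we have $y_j=-1$ for the other $j\equiv i\pmod p$, and $y_j\geq0$ for the remaining $j$. In particular no root has valuation $0$. We claim that $g$ has either $0$ or $s$ roots of negative valuation.

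Let $z$ be a root of $g$ with $v(z)=-\lambda<0$, and put $j_0=k-s$. The only possible vertices to the right of $i$ are at $j_0$ and $k$. By $(*)$ both occur, with $i<j_0<k$. So $y_k=0$, and the two slopes are
\[
\frac{e-1}{j_0-i}<\frac1s.
\]
Suppose that $\lambda$ is the first slope. Its denominator is less than $p$, and $p\mid j_0-i$. Hence $\lambda>1/p$ and $p\mid e-1$. Let $T_j$ be the $j$-th term of $F_n(z)$. Then
\[
v(T_j/T_i)=y_j+1+(j_0-j)\lambda .
\]
This is $0$ for $j=j_0$, and it is $\theta:=1-s\lambda\in(0,1)$ for $j=k$. For $j<k$ with $j\not\equiv i$ it exceeds $\theta$. For $j\equiv i$ with $j\neq i,j_0$ it is at least $p\lambda>1$. Since $F_n(z)=0$, we get $v(1+T_{j_0}/T_i)=\theta$.

On the other hand, $T_{j_0}/T_i=\kappa\omega^p$, where $\kappa\in\ZZ_p^\times$ and
\[
\omega=p^{(e-1)/p}z^{(j_0-i)/p}
\]
is a unit of $\QQ_p(z)$. Since $1+\kappa\omega^p\equiv(1+\kappa\omega)^p\pmod p$, we obtain $v(1+\kappa\omega)=\theta/p\in(0,1/p)$. This is impossible, as $[\QQ_p(z):\QQ_p]\leq d<p$.

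So $z$ belongs to the edge of length $s$ and height $1$, and \eqref{eq-dumas} proves the claim. By symmetry, $g$ has either $0$ or $r$ roots of positive valuation. Thus $d\in\{r,s,r+s\}$.
\end{proof}

When $n$ is close to $k$ we use the primes dividing $k+1,\ldots,n$, as in \cite{BFLT}.

\begin{lem}\label{lem-cluster}
Let $t=n-k\geq2$ and $1\leq j\leq t$. Suppose $k+j=wp$, where $p$ is a prime with $p>\max(t,\sqrt n)$. Then the degree $d$ of any factor of $F_n$ satisfies $|d-rp|\leq t+w$ for some integer $0\leq r\leq w$.
\end{lem}

\begin{proof}
The polynomial $\Phi=pF_n$ lies in $\ZZ_p[z]$. Modulo $p$, only the terms of degree $t-j+ap$ with $0\leq a<w$ survive. By Lucas' theorem and the identity $\binom{w-1}{a}/(w-a)=\binom wa/w$,
\[
\Phi\equiv\kappa\,z^{t-j}\phi(z)^p\pmod p,\qquad\phi(z)=(1-z)^w-(-z)^w,
\]
with $\kappa\in\ZZ_p^\times$. As $w<p$, the polynomial $\phi$ has $w-1$ distinct roots modulo $p$, all different from $0$ and $1$. The leading coefficient of $\Phi$ is $\pm p/t$. Hence $\Phi$ has $t-j$ roots of positive valuation, and $p-t$ roots on an edge of height $1$. By Hensel's lemma, the remaining roots are those of $w-1$ monic polynomials $H\equiv(z-z_0)^p\pmod p$ over an unramified extension $K$ of $\QQ_p$. By \eqref{eq-ode}, each root $z$ of $H$ satisfies $v(H'(z))=v(\Phi'(z))=1$.

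Suppose $H=H_1H_2$ with $H_1,H_2\in K[z]$ monic and $2\leq\deg H_1\leq\deg H_2$. A root $z$ of $H_1$ has $v(z-z_0)\geq1/\deg H_1$. Then $v(H_2(z))\geq1$ and $v(H_1'(z))>0$, a contradiction.

So a factor of $F_n$ has $0$, $1$, $p-1$ or $p$ roots of each $H$. It has $0$ or $p-t$ roots of negative valuation, and at most $t-j$ of positive valuation. Adding up gives the result.
\end{proof}

\section{Large prime factors and linear forms}\label{sec-primes}

\begin{lem}\label{lem-smooth}
If $n\geq k^3$, then $n-i$ has a prime factor greater than $k$ for at least $(2/3-o(1))k$ indices $0<i<k$.
\end{lem}

\begin{proof}
Let $M$ be the number of indices for which this fails. At most $\pi(k)$ of them own a prime, so \eqref{eq-erdos} gives $(M-\pi(k))\log(n-k)\leq k\log k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rich}]
(1) Choose $y$ so large that
\[
\gamma:=\frac{\eta}{13}\prod_{p\leq y}\Big(1-\frac1p\Big)>\frac8y.
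\]
Let $f_1$ be the indicator function of the integers with no prime factor $\leq y$. Let $f_2$ be that of the integers which, in addition, have no prime factor greater than $(2X)^{1-\eta/6}$. Both are multiplicative. Counting the products $w\ell\in[X,2X]$ with $w\leq X^{\eta/12}$, $f_1(w)=1$ and $\ell$ prime, we see that the mean of $f_1-f_2$ on $[X,2X]$ is at least $\gamma$ for large $X$.

We use the theorem of Matom\"aki and Radziwi\l\l{} \cite[Theorem 1]{MR}. For multiplicative $f$ with values in $[-1,1]$ and fixed $\delta>0$, it shows that the means of $f$ on $[x,x+h]$ and on $[X,2X]$ differ by at most $\delta+O(\log\log h/\log h)$, except for a proportion
\[
O_\delta\big((\log h)^{1/3}h^{-\delta/25}+(\log X)^{-1/50}\big)
\]
of the integers $x\in[X,2X]$. Take $\delta=\gamma/8$ and $h$ large. With the required probability, our interval then contains at least $\gamma h/2-O(1)$ integers with $f_1-f_2=1$. None of them is divisible by $m$ if $2\leq m\leq y$, and at most $h/y+O(1)$ are if $m>y$. So $c=\gamma/4$ works.

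(2) Put $I=\lfloor k^{3/5}\rfloor$. By Huxley \cite{Hu}, the prime number theorem holds in all intervals $[x,x+x^\theta]$ with $\theta>7/12$. So for each $w\leq k^{1/100}$ there are $\gg I/(w\log k)$ primes $\ell$ with $w\ell\in[k-I,k]$. Sum over the $w$ not divisible by $m$. This gives $\gg I$ products $w\ell$. None is divisible by $m$ if $m\leq I$, and at most one is if $m>I$.
\end{proof}

We need two bounds for linear forms in logarithms. For a positive rational $\alpha=a/b$ in lowest terms put $\hgt(\alpha)=\log\max(a,b)$. If $\alpha\neq1$, then
\begin{equation}\label{eq-liouville}
|\log\alpha|\geq e^{-\hgt(\alpha)}.
\end{equation}

\begin{lem}[Matveev \cite{Ma}]\label{lem-matveev}
Let $\alpha_1,\ldots,\alpha_s$ be positive rationals and let $b_1,\ldots,b_s$ be integers with $|b_j|\leq B$, where $B\geq2$. If $\prod\alpha_j^{b_j}\neq1$, then
\[
\log\Big|\prod_j\alpha_j^{b_j}-1\Big|\geq-C_s\log B\prod_j(1+\hgt(\alpha_j)),
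\]
where $C_s$ depends only on $s$.
\end{lem}

The next statement is Corollaire 3 of \cite{LMN}, in the form given in \cite[Section 5]{Bu}.

\begin{lem}[Laurent, Mignotte and Nesterenko]\label{lem-lmn}
Let $\alpha_1,\alpha_2>1$ be multiplicatively independent rationals, let $b_1,b_2$ be positive integers, and let $\log A_j\geq\max(\hgt(\alpha_j),1)$. Put $E=1+\min_j(\log A_j/\log\alpha_j)$ and
\[
U=\max\Big\{\log\Big(\frac{b_1}{\log A_2}+\frac{b_2}{\log A_1}\Big)+\log\log E+0.47,\ 10\log E\Big\}.
\]
If $15\leq E\leq\min(A_1,A_2)^{3/2}$, then
\[
\log|b_1\log\alpha_1-b_2\log\alpha_2|\geq-35.1\,(\log A_1)(\log A_2)\,U^2(\log E)^{-3}.
\]
\end{lem}

\section{Proof of the propositions}\label{sec-proofs}

\subsection{The Range $n\leq N$}

\begin{proof}[Proof of Proposition~\ref{prop-near}]
Put $t=n-k$ and suppose that there is a factor of degree $1\leq d\leq k/2$. Consider the $j\leq h$ for which $k+j=w_jp_j$ with a prime $p_j>k^{1-\eta/6}\geq k^{9/10}$. For these, $w_j\leq2k^{1/10}$, and Lemma~\ref{lem-cluster} gives $0\leq r_j\leq w_j$ with $|d-r_jp_j|\leq t+w_j$. Therefore
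\[
\Big|\frac dk-\frac{r_j}{w_j}\Big|\leq\frac{2t+w_j}{k}\leq3k^{-3/5}.
\]
Distinct fractions $r_j/w_j$ differ by at least $k^{-1/5}/4$, so all of them are equal. Their common denominator divides every such $k+j$, so it is $1$ by richness. As $d\leq k/2$, we get $r_j=0$ and $d\leq2k^{2/5}$.

We exclude such a factor by the size of the roots, following \cite{BFLT}. The coefficients of the polynomial $Q$ in \eqref{eq-Q} are strictly increasing, so its complex roots satisfy $|y|<1$ by the Enestr\"om--Kakeya theorem. By \eqref{eq-Q} and the binomial theorem,
\[
(1-y)^tQ(y)=1-\sum_{s=0}^{t-1}\binom nsy^{n-s}(1-y)^s,
\]
so the roots also satisfy $|y|^k\geq(2n)^{-t}$. A factor of $Q$ of degree $d$ in $\ZZ[y]$ has constant term $\pm1$. The absolute value of its leading coefficient is therefore an integer in $(1,(2n)^{dt/k}]$. But $dt\leq2k^{4/5}$, so $(2n)^{dt/k}<2$.
\end{proof}

For Proposition~\ref{prop-moderate} we count the indices whose polygon is compatible with a given degree.

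\begin{lem}\label{lem-count}
Fix $\delta>0$. Let $0<d<k$ and $m=k/\gcd(k,d)$. Call $0<i<k$ \emph{admissible} if there are integers $1\leq e\leq k^{1-\delta}$, $0\leq a\leq i$ and $0\leq b\leq k-i$ with
\[
a+b=d,\qquad i\mid ea,\qquad k-i\mid eb.
\]
Then, uniformly in $d$, all but $o(k)$ admissible indices are divisible by $m$.
\end{lem}

\begin{proof}
By the divisor bound, only $o(k)$ indices have $\gcd(i,k)>k^{\delta/2}$. We discard them. Write $a/i=A/A'$ and $b/(k-i)=B/B'$ in lowest terms. Then $A'$ and $B'$ divide $e$, and $\gcd(A',B')$ divides $\gcd(i,k)$. So $A'B'\leq Z:=k^{1-\delta/2}$. Replacing $i$ by $k-i$ if necessary, we may assume $A'\leq B'$. With $V=(k-i)/B'$ we have
\begin{equation}\label{eq-count}
dA'-kA=V(BA'-AB').
\end{equation}
If both sides vanish, then $A/A'=d/k$, so $m=A'$ divides $i$.

Otherwise fix $A'\leq\sqrt Z$ and $0\leq A\leq A'$. There are $k^{o(1)}$ choices for the divisor $V$ of the left side. Then \eqref{eq-count} determines $B'$ modulo $A'$. As $B'\leq Z/A'$, this leaves at most $2Z/A'^2$ choices for $B'$, and $i=k-B'V$. The total number of such $i$ is $Zk^{o(1)}=o(k)$.
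\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-moderate}]
Let $\cI$ be the set of indices provided by Lemma~\ref{lem-smooth}. For $i\in\cI$ choose $p>k$ with $e=v_p(n-i)>0$. Then $e\leq k^{1-\eta/2}$.

If there is a factor of degree $0<d<k$, then every $i\in\cI$ is admissible, by Lemma~\ref{lem-bigp} and \eqref{eq-dumas}. Since $m\geq2$, Lemma~\ref{lem-count} gives $|\cI|\leq k/2+o(k)$, a contradiction.

Now suppose that $G_{n,k}$ preserves a system of blocks of size $d$, with $1<d<k$. Let $i\in\cI$ with $d\nmid i$, and put $\gamma=\gcd(i,k)$. Some block $\Delta$ contains $a>0$ roots from the first edge of $\NP_p$ and $b>0$ roots from the second. Put $L_j=\QQ_p^{\mathrm{ur}}(p^{1/j})$ for $j\leq k$. After the substitution $z=p^{e/i}y$, the polynomial $F_n$ reduces to a separable binomial of degree $i$. So the roots from the first edge lie in $L_i$. By symmetry, those from the second lie in $L_{k-i}$.

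Hence $\Delta$ is stable under the absolute Galois groups of $L_i$ and $L_{k-i}$, and therefore under that of $L_i\cap L_{k-i}=L_\gamma$. The product of the $a$ roots thus lies in $L_\gamma$, and so does that of the $b$ roots. This gives $i\mid\gamma ea$ and $k-i\mid\gamma eb$. For all but $o(k)$ indices we have $\gamma\leq k^{\eta/4}$, and then $i$ is admissible with $\delta=\eta/4$. So all but $o(k)$ elements of $\cI$ are divisible by $d$ or by $k/d$. Thus $|\cI|\leq k/d+d+o(k)\leq k/2+o(k)$, again a contradiction.
\end{proof}

\subsection{Factors of Large Degree and Long Cycles}
Propositions~\ref{prop-large} and \ref{prop-cycle} both follow from the next lemma.

\begin{lem}\label{lem-edge}
Fix $C\geq1$, let $k$ be large in terms of $C$ and $\eta$, and let $n\geq N$. Let $I\leq k/4$ and let $\cI\subseteq[0,I]$ be a set of at least $k^\eta/C$ integers. Suppose that for each $i\in\cI$ the number $k-i$ has a prime factor $\ell_i>k^{1-\eta/6}$, and that
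\[
\#\{p\leq k:\ k_p\leq2I\}\leq C|\cI|.
\]
Then there are $i\in\cI$ and a prime $p$ such that $\NP_p$ has an edge of length $k-i$ whose height is not divisible by $\ell_i$.
\end{lem}

\begin{proof}
Suppose not. Let $i\in\cI$ and $j\in\{i,k-i\}$, and consider a prime $p$ with $e=v_p(n-j)$ not divisible by $\ell_i$. By Lemma~\ref{lem-bigp}, $p\leq k$. By Lemma~\ref{lem-far} and symmetry, one of the following holds:
\begin{itemize}
\item[(i)] $j$ does not own $p$;
\item[(ii)] $j$ owns $p$, $k_p>2I$, and $e<2k(\log_2k)/k_p$;
\item[(iii)] $j$ owns $p$ and $k_p\leq2I$.
\end{itemize}
Let $a_j$ be the product of the $p^e$ of types (i) and (ii). Every prime has one owner, and the primes $p\leq k$ with $k_p=\tau$ divide $k-\tau$. Together with \eqref{eq-erdos} this gives
\[
\sum_{i\in\cI}\log(a_ia_{k-i})\leq k\log k+\sum_{\tau=1}^{k-1}\frac{2k\log_2k}{\tau}\log k\ll k(\log k)^3.
\]
Altogether there are at most $C|\cI|$ primes of type (iii). By averaging, there is $i\in\cI$ such that
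\[
\log(a_ia_{k-i})\ll k^{1-\eta}(\log k)^3
\]
and the indices $i$ and $k-i$ together have $s\leq3C$ primes $p_1,\ldots,p_s$ of type (iii). Reduce their exponents modulo $\ell=\ell_i$. We obtain
\[
\frac{n-i}{n-k+i}=\frac{a_i}{a_{k-i}}\,p_1^{f_1}\cdots p_s^{f_s}\,\xi^{\ell},
\]
with integers $|f_\nu|<\ell\leq k$ and a positive rational $\xi$ with $\hgt(\xi)\leq(\log n)/\ell$. The left side is not $1$, and it differs from $1$ by at most $2k/n$. Lemma~\ref{lem-matveev} gives
\[
\log\frac{n}{2k}\ll k^{1-\eta}(\log k)^{3C+4}\Big(1+\frac{\log n}{k^{1-\eta/6}}\Big).
\]
Since $\log n\geq k^{1-\eta/2}$, the right side is $o(\log n)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-large}]
Let $g$ be a factor of degree $d$, with $I<d\leq k/2$. Consider the $0\leq i\leq I$ for which $k-i$ has a prime factor $\ell_i>k^{1-\eta/6}$. Call $i$ \emph{bad} if $\ell_i$ divides some $b\in[d-i,d]$. In that case $b/(k-i)$ lies in $(0,1)$, has denominator at most $k^{1/10}$, and satisfies
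\[
\Big|\frac{b}{k-i}-\frac dk\Big|\leq\frac{I}{k-I}\leq2k^{-2/5}.
\]
At most one fraction has these properties. Its denominator $m\geq2$ divides $k-i$ for every bad $i$. By richness, the set $\cI$ of indices that are not bad has at least $cI$ elements.

A prime $p\leq k$ with $k_p\leq2I$ divides one of $k,k-1,\ldots,k-2I$. Each of these has at most $1/\eta$ prime factors above $k^\eta$, so there are $O(I)$ such primes. Lemma~\ref{lem-edge} now gives $i\in\cI$ and an edge of length $k-i$ whose height is prime to $\ell_i$. The number $b$ of roots of $g$ on this edge lies in $[d-i,d]$, and $\ell_i\mid b$ by \eqref{eq-dumas}. So $i$ is bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cycle}]
Apply Lemma~\ref{lem-edge} with $I=\lfloor k/4\rfloor$ and
\[
\cI=\{3\leq i\leq I:\ k-i\text{ is prime}\}.
\]
Its hypotheses hold because $|\cI|\gg\pi(k)$. We get a prime $\ell\in[3k/4,k-3]$ and a root whose valuation has denominator $\ell$. Hence $\ell$ divides a ramification index of the splitting field, and so it divides $|G_{n,k}|$. An element of order $\ell>k/2$ in $S_k$ is an $\ell$-cycle.
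\end{proof}

\subsection{Factors of Small Degree}

\begin{proof}[Proof of Proposition~\ref{prop-small}]
Suppose that there is a factor of degree $1\leq d<q$. Put $u=k/q$, so that $u\geq k^{3/4}\geq q^3$. We use only the indices $i=q,2q,\ldots,(u-1)q$.

\emph{Step 1: discarding indices.} A prime $p\leq u$ other than $q$ divides at least $\lfloor(u-1)/p\rfloor$ of the numbers $i-d$. By Mertens' theorem, the primes $p\leq u$ therefore contribute at least $u\log u-O(u)$ to $\sum_i\log(i-d)$. This sum is at most $u\log k$. So the number of $i$ for which $i-d$ has a prime factor greater than $u$ is at most
\[
\frac{u\log q+O(u)}{\log u}\leq\Big(\frac13+o(1)\Big)u.
\]
The same holds for $k-i-d$. Discard both sets of indices. Discard also the indices that own a prime $p\leq u$, or a prime $p>u$ dividing $k-d$; there are at most $\pi(u)+1$ of these. At least $u/4$ indices remain.

\emph{Step 2: perfect powers.} Let $i$ be a remaining index. If $p>k$, then $q\mid v_p(n-i)$, by Lemma~\ref{lem-bigp} and $d<q$. If $i$ owns $p$, then $p>u$ and $p\nmid(i-d)(k-i-d)(k-d)$. By Lemma~\ref{lem-wild}, $v_p(n-i)\equiv0$ or $1\pmod q$. Thus
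\[
n-i=a_ix_i^q,
\]
with positive integers $a_i,x_i$, where $v_p(a_i)\leq1$ if $i$ owns $p$, where $v_p(a_i)\leq v_p(i-i_p)$ for the other $p\leq k$, and where $a_i$ has no prime factor above $k$.

For $p\neq q$, at most $u/p^r+1$ of our indices are congruent to $i_p$ modulo $p^r$. The prime $q$ contributes at most $\log k$ to each $\log a_i$. Since $q>k^\eta$, summing over the remaining indices gives
\[
\sum_i\log a_i\leq\sum_{p\leq k}\log p+\sum_{p^r\leq k}\Big(\frac{u}{p^r}+1\Big)\log p+u\log k\leq3k.
\]
So at least $u/8$ remaining indices have $\log a_i\leq24q$. By the pigeonhole principle, two of them, $i\neq i'$, satisfy
\[
0\leq\log(a_i/a_{i'})\leq200q/u.
\]

\emph{Step 3: the linear form.} Put $\alpha_1=a_i/a_{i'}$ and $\alpha_2=x_{i'}/x_i$. Then
\begin{equation}\label{eq-Lambda}
\Lambda=\log\alpha_1-q\log\alpha_2=\log\frac{n-i}{n-i'},\qquad0<|\Lambda|\leq n^{-1/2}.
\end{equation}
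Put $\log A_1=24q$ and $\log A_2=(\log n)/q$. Then $\hgt(\alpha_j)\leq\log A_j\leq\frac13\log n$, and both $A_j$ tend to infinity with $k$.

If $\alpha_1$ and $\alpha_2$ are multiplicatively dependent, then they are integral powers of one rational number $\beta\neq1$ with $\hgt(\beta)\leq\frac13\log n$. Then $\Lambda$ is a nonzero integer multiple of $\log\beta$, and \eqref{eq-liouville} contradicts \eqref{eq-Lambda}. So they are independent. In particular $\log\alpha_1\geq n^{-1/3}>|\Lambda|$. Hence $\alpha_2>1$ and $\log\alpha_2\leq2(\log\alpha_1)/q\leq400/u$.

The parameter $E$ of Lemma~\ref{lem-lmn} now satisfies $E\geq u/400\geq k^{1/2}$. By \eqref{eq-liouville}, also $E\leq1+A_j\log A_j\leq A_j^{3/2}$ for $j=1,2$. With $b_1=1$ and $b_2=q$ we have $b_1/\log A_2+b_2/\log A_1<1$, so $U=10\log E$. Therefore
\[
-\log|\Lambda|\leq\frac{3510\cdot24\,\log n}{\log E}\ll\frac{\log n}{\log k}.
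\]
For large $k$ this contradicts \eqref{eq-Lambda}.
\end{proof}

\subsection{The Remaining Degrees}\label{sec-remaining}
For $n\geq2k$ and large $k$, Theorem~\ref{thm-all} leaves only the factors of degree at most $k^{3/5}$, and only for $n\geq\exp(k^{7/10})$. Our treatment of small factors needs many indices that share a divisor with $k$. Suppose instead that $k$ is prime and that $P_{n,k}$ has a linear factor. Then Lemma~\ref{lem-bigp} forces only $n$ and $n-k$ to be $k$-th powers up to small primes, which leads to a single equation
\[
ax^k-by^k=k.
\]
We cannot exclude that $n$ is divisible exactly once by most primes up to $k$, in which case $|\log(a/b)|$ is of order $k$. Lemmas~\ref{lem-matveev} and \ref{lem-lmn} then give no contradiction, and Conjecture~\ref{conj} remains open for large prime $k$.

\end{document}
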